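\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{An $A_\infty$-structure for polynomial graphs in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajiura constructed a Fukaya $A_\infty$-category of finitely many lines in general position in $\R^2$, and showed that it is homotopy equivalent to a DG category of rapidly decreasing differential forms. We prove this for the Lagrangian graphs of $df$ in $\R^{2n}$, where $n$ is arbitrary and $f$ runs over any set of real polynomials. More generally, the base $\R^n$ may be any affine Nash manifold. Neither genericity nor any condition at infinity is assumed. All spaces of morphisms are finite dimensional, and all products, including the non-transversal ones, count pseudo-holomorphic polygons. The key point is that one perturbation, of size $\log\log|x|$, gives compactness for all polynomials at once.
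\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fukaya category has Lagrangian submanifolds as objects, intersection points as generators of morphisms, and counts of holomorphic polygons as structure constants \cite{Fu1}. These counts obey Stasheff's relations for an $A_\infty$-structure \cite{St}. The simplest Lagrangians are the graphs $L_a$ of differentials $df_a$ in a cotangent bundle $T^*M$. For graphs in general position the products should be
\[
 m_k([p_1],\dots,[p_k])=\sum_q\sum_u\pm e^{-Area(u)}[q],
\]
where $u$ runs over the rigid holomorphic polygons with corners $p_1,\dots,p_k,q$. Following Kontsevich and Soibelman \cite{KS}, one expects a second description of the same category by differential forms on $M$, with the wedge product and Witten's differentials \cite{Wi}
\[
 d_{ab}=d-df_{ab}\wedge,\qquad f_{ab}:=f_a-f_b .
\]
When $M$ is not compact, a growth condition has to be imposed on the forms. Kajiura \cite{Ka1} takes them to be rapidly decreasing, and we denote the resulting DG category by $\cC_{DR}$ as he does. His main theorem \cite[Theorem 3.2]{Ka1} concerns $M=\R$ and finitely many quadratic functions whose lines have distinct slopes and no triple point. It states that the counts of convex polygons extend to a full $A_\infty$-category, with non-transversal products, which is homotopy equivalent to $\cC_{DR}$. The extension to $\R^n$ is posed as a problem in the last section of \cite{Ka1}, where curves and more general manifolds are also mentioned.

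Let us recall the closest other work. Kajiura later treated flat two-tori \cite{Ka2}, and Fukaya \cite{Fu2} studied transversal products of affine Lagrangians in tori of any dimension. For compact $M$, polygons are related to gradient trees by Fukaya and Oh \cite{FO}, and trees to twisted forms in \cite{KS} and by Chan, Leung and Ma \cite{CLM}. Abouzaid \cite{Ab1,Ab2} gave cochain models for Fukaya categories of sections and of plumbings over compact bases, and Nadler and Zaslow \cite{NZ} related graphs over open sets to constructible sheaves. On noncompact manifolds, the $L^2$ Witten complex was compared with Morse theory under tameness assumptions by Dai and Yan \cite{DY}. The untwisted complex of rapidly decreasing forms was computed by Aizenbud and Gourevitch \cite{AG2}; see \cite{AC} for a relative version.

For general polynomials in several variables the difficulty lies at infinity. Two graphs may be asymptotic to each other, so that bounded area no longer keeps polygons in a compact set. Moreover, the cohomology of $d_{ab}$ can be nonzero although $L_a$ and $L_b$ are disjoint (subsection \ref{ssec:why}).

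Our main theorem (Theorem \ref{thm:main}) extends Kajiura's theorem to every dimension and to every set of polynomials, for instance the set of all of them. The proof works for smooth semialgebraic functions on any closed smooth semialgebraic submanifold $M\subset\R^N$, and we give it in that generality. Sequences of graphs that are transversal, also at infinity, are left unperturbed, and their products are given by the formula above. For every other pair we add to $f_{ab}$ a function equal to
\[
 \ell=\log(1+\log|x|)
\]
near infinity. Along a semialgebraic curve going to infinity, a polynomial either converges or grows like a power, so it cannot cancel $\ell$. This gives a lower bound for the gradient of $f_{ab}+\ell$, whatever $f_{ab}$ is. On the other hand, $\ell$ grows so slowly that switching it on and off along the boundary of a polygon does not destroy the energy estimate.

We do not use homological perturbation theory, which is the method of \cite{KS,Ka1}. Instead, we compare both sides with a DG category of simplicial cochains on whose supports $f_{ab}$ tends to $-\infty$. On the de Rham side the comparison rests on theorems of Coste and Shiota \cite{CS} and of Aizenbud and Gourevitch. On the symplectic side we count polygons having one more side on a moving cotangent fibre. The idea of moving the fibre along Adams' families of paths \cite{Ad} is taken from Abouzaid's family Floer theory \cite{Ab3}. What has to be proved here is that these counts are finite, have the right supports, and give an equivalence.

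The paper is arranged as follows. Section \ref{sec:recall} collects the results that we quote. In section \ref{sec:main} we state the main theorem and define the $A_\infty$-category. Section \ref{sec:examples} treats curves in a plane, affine Lagrangians, and an example which shows that a perturbation at infinity is necessary. The proof occupies section \ref{sec:proof}, and section \ref{sec:conclude} records what remains open. Vector spaces are over $\R$, and, as in \cite{Ka1}, categories need not have units.

\section{$A_\infty$-categories, polygons and Nash manifolds}\label{sec:recall}

\subsection{$A_\infty$-categories}

We use the suspended sign convention and write $\|p\|=|p|-1$.

\begin{defn}[$A_\infty$-category]
An \emph{$A_\infty$-category} consists of a set of objects, graded vector spaces $V_{ab}=\Hom(a,b)$, and maps
$m_k:V_{a_0a_1}\otimes\dots\otimes V_{a_{k-1}a_k}\to V_{a_0a_k}$ of degree $2-k$, $k\ge1$, such that
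\begin{equation}\label{Ainfty}
 \sum_{j,l}(-1)^{\|p_1\|+\dots+\|p_j\|}\,
 m_{k-l+1}(p_1,\dots,p_j,m_l(p_{j+1},\dots,p_{j+l}),\dots,p_k)=0 .
\end{equation}
A DG category is regarded as one with $m_1=-d$, $m_2(\alpha,\beta)=(-1)^{|\alpha|}\alpha\beta$ and no higher products.
\end{defn}

An \emph{$A_\infty$-functor} to a DG category with the same objects is a family of multilinear maps $\cG_k$ of degree $1-k$, $k\geq1$, satisfying
\begin{multline}\label{functor}
 \sum_{j,l}(-1)^{\|p_1\|+\dots+\|p_j\|}\,
 \cG_{k-l+1}(p_1,\dots,p_j,m_l(p_{j+1},\dots,p_{j+l}),\dots,p_k)\\
 =m_1\cG_k(p_1,\dots,p_k)+\sum_{0<j<k}m_2\bigl(\cG_j(p_1,\dots,p_j),\cG_{k-j}(p_{j+1},\dots,p_k)\bigr).
\end{multline}
It is a \emph{homotopy equivalence} if $\cG_1$ is a quasi-isomorphism on each $V_{ab}$. Such a functor has an inverse up to homotopy \cite[Corollary 1.14]{Se}, so a zigzag of homotopy equivalences may be replaced by a single one.

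\subsection{Holomorphic polygons}\label{ssec:polygons}

Let $\lambda=y\,dx$ be the canonical one-form on $T^*M$ and $\omega=d\lambda$. Let $S$ be a disc with $k+1$ boundary punctures, one output and $k$ inputs. Its boundary arcs are labelled $a_0,\dots,a_k$ counterclockwise, starting at the output. Near each puncture we use strip coordinates $(s,t)$, $0\le t\le1$, in which $s$ increases towards the inputs and the arc with the earlier label is $t=0$.

A \emph{Floer datum} for an ordered pair $(a,b)$ consists of functions $f',f''$ on $M$ such that $H_{ab}=f'-f''$ is Morse, and of a path $J_t$ of $\omega$-compatible almost complex structures. A \emph{datum} on $S$ consists of compatible almost complex structures $J_\zeta$, $\zeta\in S$, and functions $f_\zeta$, $\zeta\in\partial S$. On each end it must agree with the Floer datum, with $f'$ on $t=0$ and $f''$ on $t=1$. A \emph{polygon} is a map $u=(x,y):S\to T^*M$ of finite energy $E(u)=\int u^*\omega$ such that
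\begin{equation}\label{CR}
 J_\zeta\circ du=du\circ j,\qquad y(\zeta)=df_\zeta(x(\zeta))\quad(\zeta\in\partial S).
\end{equation}
At the punctures $x$ converges to critical points $p_i$ of $H_{a_{i-1}a_i}$ and $q$ of $H_{a_0a_k}$. Stokes' theorem gives
\begin{equation}\label{Stokes}
 E(u)=\sum_{i=1}^kH_{a_{i-1}a_i}(p_i)-H_{a_0a_k}(q)-\int_{\partial S}(\partial_\zeta f_\zeta)(x(\zeta))\,d\zeta .
\end{equation}
Let $\cM(q;p_1,\dots,p_k)$ be the space of pairs $(S,u)$ up to isomorphism. For $k=1$ the datum is the Floer datum, and we take nonconstant strips modulo translation.

Later we also allow a boundary arc on which $x(\zeta)$ is prescribed, so that $u(\zeta)$ lies on a moving cotangent fibre. Both kinds of moving boundary condition are turned into fixed ones, at the price of a Hamiltonian term in \eqref{CR}, by symplectomorphisms depending on $\zeta$. We may therefore use the following standard facts from Seidel's book \cite[Sections 8, 9, 11, 12]{Se}.

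\begin{itemize}
\item[(P1)] Data can be chosen \emph{consistently}, by induction on $k$. This means that they extend smoothly over the Stasheff polytope of stable discs, restrict on its boundary to the data of subsequences of the labels, and equal the Floer data on the necks of nearly degenerate discs.
\item[(P2)] If the allowed variations of the data on the thick parts span the cokernels of the linearized operators, then generic consistent data are regular. For strips it suffices to vary $J_t$ near the intersection points (see also \cite{FHS}). For regular data, $\cM(q;p_1,\dots,p_k)$ is a manifold of dimension $|q|-\sum|p_i|+k-2$.
\item[(P3)] Suppose moreover that the polygons with given corners have bounded energy and lie in a compact set. Then the zero-dimensional spaces are finite, and the one-dimensional ones are compactified by once broken polygons. Rigid polygons carry signs, obtained from an orientation of the Stasheff polytope and the gluing of determinant lines. The boundary points of the one-dimensional spaces then appear with the signs in \eqref{Ainfty}.
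\end{itemize}

We grade a graph by shrinking it linearly to the zero section. Then $|p|$ is the number of positive eigenvalues of the Hessian of $H_{ab}$ at $p$. For the signs, given $u$ we choose a Pin structure on $x^*TM$ over the closed disc. It induces Pin structures on all the boundary conditions. The orientation line of a corner does not depend on this choice, because the nontrivial automorphism acts by $-1$ through each of the two sides of the corner. A tree of discs is contractible, so the same choice can be made for broken polygons. Hence (P3) needs no assumption on $M$. (This is the usual twist by the pullback of $w_2(M)$.) We fix a trivialization of the orientation line of each critical point.

\subsection{Nash manifolds and Schwartz forms}

A submanifold of $\R^N$, or a map between such, is called \emph{Nash} if it is smooth and semialgebraic. We use freely the Tarski--Seidenberg theorem, curve selection, and the Puiseux expansion of semialgebraic functions of one variable \cite{BCR}.

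\begin{thm}[{\cite[Theorem A]{CS}}]\label{thm:CS}
A semialgebraic family of Nash submanifolds of $\R^N$, not necessarily compact, is Nash trivial over each stratum of a finite Nash stratification of the parameter set.
\end{thm}

A Nash function $f$ has finitely many critical values. So for large $C$ there are Nash diffeomorphisms
\begin{equation}\label{trivial}
 \{\pm f>C\}\cong Y_\pm\times(C,\infty)
\end{equation}
under which $\pm f$ is the second projection. Here $Y_\pm$ are level sets of $f$, possibly empty.

A function on a Nash manifold $M$ is \emph{Schwartz} if its image under every Nash differential operator is bounded, and \emph{tempered} if every such image is bounded by a Nash function. We write $\Omega_\cS(M)$ for the forms with Schwartz coefficients. For $M=\R^n$ these are the usual rapidly decreasing forms.

\begin{thm}[{\cite{AG1}, \cite[Section 3.1]{AG2}}]\label{thm:AG}
Multiplication by a tempered function preserves $\Omega_\cS(M)$. For an open semialgebraic set $O\subset M$, extension by zero identifies $\Omega_\cS(O)$ with the elements of $\Omega_\cS(M)$ that vanish to infinite order on $M\setminus O$. The inclusion $(\Omega_c(M),d)\to(\Omega_\cS(M),d)$ of the compactly supported forms is a quasi-isomorphism.
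\end{thm}

\section{$A_\infty$-category of Lagrangian graphs}\label{sec:main}

\subsection{The main theorem}

Let $M$ be a Nash submanifold of dimension $n\ge1$ which is a closed subset of $\R^N$, for example $\R^n$ or a nonsingular real affine variety. Let $\fF=\{f_a\}$ be any set of Nash functions on $M$, identified with its set of labels. Let $L_a\subset T^*M$ be the graph of $df_a$. We identify $L_a\cap L_b$ with the set of critical points of $f_{ab}=f_a-f_b$.

\begin{defn}[$\cC_{DR}(\fF)$]
The DG category $\cC_{DR}(\fF)$ has the set of objects $\fF$. The complex $\Hom(a,b)$ is $\Omega_\cS(M)$ with the differential $d_{ab}=d-df_{ab}\wedge$, and composition is the wedge product.
\end{defn}

By Theorem \ref{thm:CS}, the complement of a compact set in $M$ is Nash diffeomorphic to $(r_0,\infty)\times Y$, with $Y$ compact and with first coordinate $r=|x|$. Fix such an identification, a Nash metric $g_Y$, and a metric $g_0$ on $M$ equal to $dr^2+r^2g_Y$ for $r\ge r_1>r_0$. For $M=\R^n$ we take polar coordinates and the Euclidean metric. If $M$ is compact, all conditions at infinity below are empty.

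Next fix any $R\ge r_1$ and a smooth convex function $\psi$ with $\psi(r)=r$ for $r\le R$ and $\psi(r)=e^r$ for large $r$. Let $g$ be the metric which equals $g_0$ for $r\le R$ and
\[
 g=\psi'(r)^2dr^2+\psi(r)^2g_Y\qquad(r\ge R).
\]
It is complete, and its end is a cone with radial coordinate $\psi$. The metric $g$ splits each tangent space of $T^*M$ into a horizontal and a vertical copy of $T_xM$, and we set $J(\dot x,\dot y)=(\dot y,-\dot x)$. For $M=\R^n$ the metric $g$ is flat and $(\R^{2n},\omega,J)$ is isomorphic to $\C^n$. Over the ball $|x|\le R$, the structure $J$ is then the standard one, with holomorphic coordinates $x_j-\sqrt{-1}\,y_j$.

\begin{defn}[Transversality]\label{defn:transversal}
A pair $(a,b)$ is \emph{transversal} if $f_{ab}$ is Morse and $r|df_{ab}|_{g_0}$ is bounded below by a positive constant outside a compact set (Malgrange's condition). A sequence $(a_0,\dots,a_k)$ is \emph{transversal} if all the pairs $(a_i,a_j)$, $i<j$, are transversal and no three of the $L_{a_i}$ have a common point. It is \emph{$J$-regular} if, in addition, the moduli spaces of all its subsequences are regular for the constant data $J_\zeta=J$, $f_\zeta=f_{a_i}$.
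\end{defn}

\begin{thm}\label{thm:main}
For every $M$ and $\fF$ as above there is an $A_\infty$-category $\cC(\fF)$ with set of objects $\fF$ and with the following properties.
\begin{itemize}
\item[(i)] Each space $V_{ab}=\Hom_{\cC(\fF)}(a,b)$ is finite dimensional. It has a basis $[p]$ indexed by the critical points of a Morse function $H_{ab}$, and the degree of $[p]$ is the number of positive eigenvalues of the Hessian. If $(a,b)$ is transversal, then $H_{ab}=f_{ab}$, so that the basis is indexed by $L_a\cap L_b$. Otherwise $H_{ab}=f_{ab}+\log(1+\log r)$ outside a compact set. For $M=\R^n$, the space $V_{aa}$ is one-dimensional, of degree $n$.
\item[(ii)] Every product is a finite sum over rigid pseudo-holomorphic polygons,
\begin{equation}\label{product}
\begin{split}
 &m_k([p_1],\dots,[p_k])=\sum_q\ \sum_{u\in\cM(q;p_1,\dots,p_k)}\pm e^{-A}\,[q],\\
 &A=\sum_{i=1}^kH_{a_{i-1}a_i}(p_i)-H_{a_0a_k}(q).
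\end{split}
\end{equation}
If $(a_0,\dots,a_k)$ is transversal, the sides of $u$ lie on $L_{a_0},\dots,L_{a_k}$ and $A$ is the symplectic area of $u$. If it is $J$-regular, the sum is over the rigid $J$-holomorphic polygons, with no perturbation.
\item[(iii)] $\cC(\fF)$ is homotopy equivalent to $\cC_{DR}(\fF)$.
\end{itemize}
\end{thm}

\subsection{The function $\ell$}

Choose a smooth function $\rho\ge0$ on $M$ equal to $\log r$ for large $r$, and put $\ell=\log(1+\rho)$. This function is nonnegative and proper. For $M=\R^n$ we choose $\rho$ so that its only critical point is a nondegenerate minimum. From now on, norms and distances refer to $g$ unless indicated otherwise.

\begin{lem}\label{lem:ell}
Let $f$ be any Nash function on $M$.
\begin{itemize}
\item[(a)] All covariant derivatives of positive order of $f$ and of $\ell$ are bounded.
\item[(b)] For large $C$ one has $|df|>2|d\ell|$ on $\{|f|\ge C\}$.
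\item[(c)] Outside a compact set, $|d(f+\ell)|\ge\frac12|d\ell|>0$.
\item[(d)] If $r|df|_{g_0}$ is bounded below by a positive constant near infinity, then $|d\ell|/|df|$ tends to zero at infinity.
\end{itemize}
\end{lem}

\begin{proof}
(a) In the product metric $dr^2+g_Y$, the norm of each covariant derivative of $f$ is a continuous semialgebraic function on $[r_1,\infty)\times Y$. It is therefore bounded by a power of $r$, and the same bound clearly holds for $\ell$. For large $r$ we have $g=e^{2r}(dr^2+g_Y)$, whose connection differs from the product connection by a parallel tensor. So the $j$-th derivative is bounded by $e^{-jr}$ times a power of $r$.

By convexity $\psi/r\le\psi'$. Hence $|\alpha|_g\ge|\alpha|_{g_0}/\psi'$ for every covector $\alpha$ on the end, with equality for multiples of $dr$. It is therefore enough to prove (b), (c) and (d) for $g_0$, and we use this metric in the rest of the proof. For large $r$,
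\[
 |d\rho|=1/r,\qquad d\ell=d\rho/(1+\log r),
\]
which gives (d). Now consider a semialgebraic curve $r\mapsto(r,\eta(r))$ going to infinity. Since $Y$ is compact, the Puiseux expansion shows that $r|\eta'(r)|\to0$, so the speed of the curve tends to $1$. The Puiseux expansion of $f$ along the curve shows that
\begin{equation}\label{Puiseux}
 r\frac{df}{dr}\to0\ \text{ if $f$ is bounded on the curve},\qquad r\frac{df}{dr}\to\pm\infty\ \text{ otherwise}.
\end{equation}

(b) By curve selection and \eqref{Puiseux}, $f$ is bounded on the semialgebraic set $\{r\ge r_1,\ r|df|\le2\}$. It is also bounded on every compact set. This gives (b).

(c) For $t>0$ let $r_*(t)$ be the supremum of $r$ on the set
\[
 \{r\ge r_1,\ \ r\,|df+t\,d\log r|<t/2\},
\]
and put $r_*(t)=r_1$ if this set is empty. If the set were unbounded, it would contain a curve on which $|r\,df/dr+t|\le t/2+o(1)$, contrary to \eqref{Puiseux}. Thus $r_*$ is finite. It is semialgebraic in $t$, so $r_*(t)\le t^{-m}$ for some $m$ and all small $t$. At a point with large $r$ where (c) fails, take $t=1/(1+\log r)$. We obtain $r\le(1+\log r)^m$, which bounds $r$.
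\end{proof}

\subsection{The $A_\infty$-category $\cC(\fF)$}\label{ssec:category}

For a transversal pair put $\kappa_{ab}=0$ and $h_{ab}=0$. For any other pair put $\kappa_{ab}=1$. By Lemma \ref{lem:ell} (c), the critical set of $f_{ab}+\ell$ is compact. So we can choose $h_{ab}$, equal to $\ell$ outside a compact set, such that $f_{ab}+h_{ab}$ is Morse. For $M=\R^n$ we take $h_{aa}=\ell$. In all cases set
\[
 H_{ab}=f_{ab}+h_{ab}.
\]
Outside a compact set we have
\begin{equation}\label{PS}
 0<|d\ell|\le2|dH_{ab}|,
\end{equation}
so $H_{ab}$ has finitely many critical points. The Floer datum of $(a,b)$ is $f'=f_a+h_{ab}$, $f''=f_b$, together with a path $J_t$ to be chosen.

\begin{defn}[Admissible data]
A datum is \emph{admissible} if $J_\zeta=J$ outside a disc bundle $\{|y|\le C\}$ and, on an arc labelled $a$,
\[
 f_\zeta=f_a+\tau(\zeta)\,\ell+\beta_\zeta ,
\]
where $\tau$ is real valued and $J_\zeta$, $\tau$, $\beta_\zeta$ are bounded together with all their derivatives. For a fixed sequence of labels the bounds are required to be uniform over the Stasheff polytope.
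\end{defn}

No sign condition is imposed on $d\tau$. We choose admissible, consistent and regular data by induction on the length of the sequence of labels, taking perturbations from a separable Banach space as usual. The classes of $J$-regular and of transversal sequences are both closed under passing to subsequences, so we may proceed as follows.

For a $J$-regular sequence we take $J_\zeta=J$ and $f_\zeta=f_{a_i}$. For any other pair we take a generic path $J_t$. For any other transversal sequence with $k\ge2$ we keep $f_\zeta=f_{a_i}$ and perturb only $J_\zeta$. This suffices for (P2): no polygon is constant, so the thick part contains points near the boundary at which $du\ne0$.

For the remaining sequences we perturb $\beta_\zeta$ on boundary intervals in the thick parts. These variations move the boundary condition in all normal directions. An element of the cokernel solves a linear Cauchy--Riemann equation with a Lagrangian boundary condition. If it annihilates all these variations, it vanishes on a boundary interval, and hence everywhere by unique continuation. So (P2) applies again.

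Let $V_{ab}$ be the vector space spanned by the critical points of $H_{ab}$, and set
\[
 m_k(p_1,\dots,p_k)=\sum_q\#\cM(q;p_1,\dots,p_k)\,q ,
\]
where $\#$ is the signed count of a zero-dimensional space. The hypothesis of (P3) is proved in Proposition \ref{prop:estimate}, so this defines an $A_\infty$-category $\cC(\fF)$. In the basis
\[
 [p]=e^{-H_{ab}(p)}\,p
\]
the products take the form \eqref{product}. For a transversal sequence $A=E(u)$ by \eqref{Stokes}. Thus $\cC(\fF)$ satisfies (i) and (ii) of Theorem \ref{thm:main}.

\section{Interpretations and examples}\label{sec:examples}

\subsection{Curves in a plane}

Let $M=\R$ and let the $f_a$ be polynomials. A pair is transversal exactly when $f_{ab}'$ is nonzero and has only simple real zeros. In a surface, nonconstant polygons are automatically regular, and the rigid ones are the immersed polygons with convex corners \cite[Section 13]{Se}. So every transversal sequence is $J$-regular, and its product counts such polygons with weights $\pm e^{-Area}$. They are traversed clockwise, since $\omega=dy\wedge dx$.

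If the $L_a$ are lines, the boundary of such a polygon is locally convex and turns once, so the polygon is convex and embedded. We recover \cite[Theorem 3.2]{Ka1}. Already in this case Theorem \ref{thm:main} says more. The lines may be parallel, concurrent or infinite in number, and $V_{aa}$ has dimension one, whereas it is infinite dimensional in \cite{Ka1}.

\subsection{Affine Lagrangians in $\R^{2n}$}

Theorem \ref{thm:main} applies to quadratic polynomials in arbitrary position. In general position, the transversal products are the counts for the standard complex structure $J_{st}$, of the kind considered in \cite{Fu2}.

\begin{prop}
Let $\fF$ be a finite set of polynomials of degree at most two on $\R^n$, such that the Hessians of the $f_{ab}$, $a\ne b$, are nondegenerate. If $R$ is large, the $J$-holomorphic and the $J_{st}$-holomorphic polygons with distinct labels are the same. For almost every choice of the linear terms of the $f_a$, and $R$ large, every sequence of distinct objects is $J$-regular.
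\end{prop}

\begin{proof}
By \eqref{Stokes} the areas of these polygons take finitely many values. Outside a fixed ball, the $L_a$ are at Euclidean distance greater than $2$ from each other. By the monotonicity lemma, a polygon has area at least some $c>0$ in each unit ball which lies outside the fixed ball, is centred on the image, and carries the standard structure. The image is connected and accumulates at a corner. So, for large $R$, the polygons of both kinds stay in a ball whose radius does not depend on $R$. This gives the first claim.

For the second, note that changing the linear terms translates the $L_a$ independently in all normal directions. Generically there are no triple points. An element of the cokernel at a $J_{st}$-holomorphic polygon is a holomorphic one-form on $S$ with values in $(\C^n)^*$. It decays exponentially on the ends, and along the $i$-th arc it takes values in a fixed Lagrangian subspace $\Lambda_i$. If it annihilates all translations, its integral over each arc is zero. It then has a primitive which vanishes at every puncture and has boundary values in the $\Lambda_i$. This primitive has zero area, so it is constant. Hence the universal moduli space is regular, and Sard's theorem completes the proof.
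\end{proof}

\subsection{Why is a perturbation at infinity needed?}\label{ssec:why}

We shall see in Proposition \ref{prop:DR} that
\begin{equation}\label{cohomology}
 H^*(\Omega_\cS(M),d_{ab})\cong H^*_c(\{f_{ab}\ge-C\})\qquad\text{for large }C.
\end{equation}
Take $M=\R^2$ and Broughton's polynomial $f_{ab}=x_1+x_1^2x_2$ \cite{Br}. It has no critical point, so $L_a\cap L_b$ is empty. The set
\[
 \{f_{ab}<-C\}=\{x_1\ne0,\ x_2<-(C+x_1)/x_1^2\}
\]
consists of two open discs. The exact sequence for cohomology with compact supports then shows that \eqref{cohomology} is one-dimensional, in degree one. So no category homotopy equivalent to $\cC_{DR}(\fF)$ can have $V_{ab}$ spanned by $L_a\cap L_b$. In particular, the condition at infinity cannot be omitted from Definition \ref{defn:transversal}. In $\cC(\fF)$ the missing class is carried by the critical points of $H_{ab}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

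\subsection{The outline of the proof}

For a Lipschitz function $H$ on $M$ we consider two families of closed sets:
\begin{align*}
 \Psi_H&=\{Z\ |\ Z\cap\{H\ge c\}\text{ is compact for every }c\in\R\},\\
 \Phi_H&=\{Z\ |\ H\text{ is bounded above on }Z\}.
\end{align*}
Both are stable under finite unions and under passing to closed neighbourhoods of bounded radius. We have $\Psi_H\subset\Phi_H$. Since $h_{ab}$ is bounded below, we also have $\Psi_{H_{ab}}\subset\Psi_{f_{ab}}$. If $Z\in\Psi_H$ and $Z'\in\Psi_{H'}$, then $Z\cap Z'\in\Psi_{H+H'}$.

Fix a smooth triangulation of $M$ with totally ordered vertices. After a subdivision whose mesh decreases fast enough at infinity, the derivatives of each positive order of the simplices $\sigma:\Delta^\nu\to M$ are bounded independently of $\sigma$. The support of a simplicial cochain is the union of the closed simplices on which it is nonzero. For a family $\Psi$ as above, let $C_\Psi$ and $\Omega_\Psi$ be the complexes of simplicial cochains and of smooth forms with support in $\Psi$.

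\begin{defn}[$\cC_\Delta(\fF)$]
The DG category $\cC_\Delta(\fF)$ has the set of objects $\fF$ and $\Hom(a,b)=C_{\Psi_{f_{ab}}}$, with the usual coboundary $\delta$ and the cup product.
\end{defn}

\begin{prop}\label{prop:DR}
The DG categories $\cC_{DR}(\fF)$ and $\cC_\Delta(\fF)$ are homotopy equivalent, and \eqref{cohomology} holds.
\end{prop}

\begin{prop}\label{prop:key}
There is a homotopy equivalence $\cG:\cC(\fF)\to\cC_\Delta(\fF)$.
\end{prop}

These two propositions give Theorem \ref{thm:main} (iii). The first is proved in subsection \ref{ssec:DR}. Subsection \ref{ssec:estimate} contains the estimate that completes the construction of $\cC(\fF)$. The functor $\cG$ is defined in subsection \ref{ssec:functor}, and shown to be a homotopy equivalence in subsection \ref{ssec:qis}.

\subsection{From Schwartz forms to cochains}\label{ssec:DR}

\begin{proof}[Proof of Proposition \ref{prop:DR}]
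Let $\cC_\Psi(\fF)$ be the DG category with $\Hom(a,b)=(\Omega_{\Psi_{f_{ab}}},d_{ab})$. Let $\cC'_{DR}(\fF)$ be its intersection with $\cC_{DR}(\fF)$. We first show that both inclusions
\begin{equation}\label{zigzag}
 \cC_{DR}(\fF)\longleftarrow\cC'_{DR}(\fF)\longrightarrow\cC_\Psi(\fF)
\end{equation}
are homotopy equivalences.

Put $f=f_{ab}$. For an open semialgebraic set $O$, let $A(O)=\Omega_\cS(O)$. Let $B(O)$ consist of the forms on $M$ whose support lies in $O$ and belongs to $\Psi_f$, and let $A'(O)=A(O)\cap B(O)$. All three carry the differential $d_{ab}$. Take $C$ as in \eqref{trivial} and put
\[
 U_-=\{f<-C\},\quad U_0=\{|f|<C+1\},\quad U_+=\{f>C\},\quad W=U_0\cup U_+ .
\]
If $\eta$ is a smooth function on $\R$ and $\eta'$ has compact support, then $\eta\circ f$ is tempered. So by Theorem \ref{thm:AG} each of $A,A',B$ has short exact Mayer--Vietoris sequences for $M=U_-\cup W$ and for $W=U_0\cup U_+$. For $O\subset W$ we have $A'(O)=B(O)=\Omega_c(O)$. It therefore suffices to check three statements.

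\emph{If $f$ is bounded on $O$, then $\Omega_c(O)\to A(O)$ is a quasi-isomorphism.} Here $e^{\pm f}$ are tempered on $O$, and $d_{ab}=e^fde^{-f}$. The statement follows from Theorem \ref{thm:AG}.

\emph{The map $\Omega_c(U_+)\to A(U_+)$ is a quasi-isomorphism.} Identify $U_+$ with $Y_+\times(C,\infty)$, with second coordinate $t=f$, and write $\alpha=\alpha_0+dt\wedge\alpha_1$. The elements of $A(U_+)$ are the Schwartz forms on $Y_+\times\R$ that vanish for $t\le C$. Choose $\eta(t)$ equal to $0$ near $C$ and to $1$ for large $t$, and set
\[
 \pi\alpha=\int_C^\infty e^{-s}\alpha_1(s)\,ds,\qquad
 I\alpha=e^t\Bigl(\int_C^te^{-s}\alpha_1(s)\,ds-\eta(t)\,\pi\alpha\Bigr).
\]
Then $(d_{ab}I+Id_{ab})\alpha=\alpha-e^t\,d\eta\wedge\pi\alpha$. For large $t$ we have $I\alpha=-\int_0^\infty e^{-s}\alpha_1(t+s)\,ds$, so $I$ preserves both Schwartz forms and compactly supported forms. Hence, up to a shift of degree, $\pi$ gives homotopy equivalences $A(U_+)\to\Omega_\cS(Y_+)$ and $\Omega_c(U_+)\to\Omega_c(Y_+)$. Now apply Theorem \ref{thm:AG} to $Y_+$.

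\emph{The complexes $A(U_-)$, $A'(U_-)$ and $B(U_-)$ are acyclic.} Identify $U_-$ with $Y_-\times(C,\infty)$, where now $t=-f$. The operator
\begin{equation}\label{contraction}
 I\alpha=\int_C^te^{s-t}\alpha_1(s)\,ds
\end{equation}
satisfies $d_{ab}I+Id_{ab}=\Id$. It is a convolution with an exponentially decreasing kernel supported in $t\ge0$, so it preserves $A(U_-)$. It enlarges supports only in the direction of increasing $t$, so it preserves $B(U_-)$.

This proves the claim about \eqref{zigzag}. It also shows that $B(M)$ is quasi-isomorphic to the cone of $\Omega_c(W\cap U_-)\to\Omega_c(W)$. After multiplication by $e^{-f}$, this cone computes $H_c^*(W\setminus U_-)$, which gives \eqref{cohomology}.

Multiplication by $e^{-f_{ab}}$ respects products and changes the differential of $\cC_\Psi(\fF)$ to $d$. It remains to compare $\Omega_\Psi$ with $C_\Psi$. Let $K_\Psi$ be the \v Cech--de Rham complex of the covering by open stars \cite{BT}, restricted to the elements with support in $\Psi$. The stars have bounded diameter, so we have the two augmentations
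\begin{equation}\label{Cech}
 \Omega_\Psi\longrightarrow K_\Psi\longleftarrow C_\Psi .
\end{equation}
The first is a quasi-isomorphism by the usual argument with a partition of unity. The second is one by the Poincar\'e lemma on each star. Both arguments enlarge supports by a bounded amount at most. The maps \eqref{Cech} are multiplicative, so for $\Psi=\Psi_{f_{ab}}$ they form a zigzag of DG functors from $\cC_\Psi(\fF)$ to $\cC_\Delta(\fF)$.
\end{proof}

We shall also need to change the family of supports. Fix $H=H_{ab}$ and put $M_c=\{H>c\}$. Choose a vector field $X$ which is a positive multiple of $\operatorname{grad}H$ and satisfies $XH=1$ outside a compact set $K$. By \eqref{PS} the function $X\ell$ is bounded, so $X$ has a complete flow $\varphi_t$. Hence the deformation and handle attachment theorems of Morse theory hold for the sets $M_c$.

\begin{lem}\label{lem:supports}
The inclusions $C_{\Psi_H}\to C_{\Psi_{f_{ab}}}$ and $C_{\Psi_H}\to C_{\Phi_H}$ are quasi-isomorphisms. The cohomology of $C_{\Phi_H}$ is $H^*(M,M_c)$ for any $c$ greater than all critical values of $H$.
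\end{lem}

\begin{proof}
The maps \eqref{Cech} are quasi-isomorphisms for each of these families, so we may work with forms.

For the first inclusion, use the covering $M=U_-\cup W$ of the previous proof, with $C$ large. On $W$ and $W\cap U_-$ both families give the compactly supported forms. By Lemma \ref{lem:ell} (b), $\ell$ changes at a rate at most $\frac12$ along $-\operatorname{grad}f/|df|^2$ on $\{f\le-C\}$. The flow of this field therefore identifies $U_-$ with $\{f=-C\}\times(C,\infty)$, with second coordinate $t=-f$, and $\partial_tH\le-\frac12$. In these coordinates \eqref{contraction} preserves the condition of having support in $\Psi_H$. So on $U_-$ both complexes are acyclic, and the Mayer--Vietoris sequence gives the claim.

For the second inclusion, let $Z\in\Psi_H$ contain $K$, and put $Z^-=\bigcup_{t\ge0}\varphi_{-t}(Z)$. A point of $Z^-\cap\{H\ge c\}$ reaches the compact set $Z\cap\{H\ge c\}$ in time at most $\sup_ZH-c$. Hence $Z^-\in\Psi_H$. On $M\setminus K^-$ we have $H\circ\varphi_t=H+t$ for $t\ge0$. So for $\alpha\in\Omega_{\Phi_H}$ the form
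\[
 I\alpha=-\int_0^\infty\varphi_t^*\iota_X\alpha\,dt
\]
is smooth there, and $dI+Id=\Id$. Let $\eta$ vanish near $K^-$ and equal $1$ at distance greater than $1$ from it. The operator $\eta I$ preserves $\Omega_{\Phi_H}$ and $\Omega_{\Psi_H}$, and it contracts their quotient.

Finally, the cohomology with supports in $\Phi_H$ is $\varinjlim_cH^*(M,M_c)$. This system is constant above the critical values.
\end{proof}

\subsection{The a priori estimate}\label{ssec:estimate}

We treat at the same time the polygons of subsection \ref{ssec:category} and those which will define $\cG$. For $k\ge0$ and $w=(w_1>\dots>w_k)$ put
\[
 S_w=\bigl(\R\times[0,1]\bigr)\setminus\{(w_1,1),\dots,(w_k,1)\}.
\]
We label the upper arcs by $a_0,\dots,a_k$ from right to left, and call $t=0$ the \emph{fibre side}. Thus $S_w$ is a disc with $k+2$ punctures, with its output at $s=-\infty$. Choose admissible data on these discs, consistently with each other and with the data of subsection \ref{ssec:category}. On ends and necks bounded by the fibre side and an arc labelled $a$ we use $(f_a,J)$. For $k=0$ we use this datum on the whole strip.

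Let $\gamma:\R\to M$ be a path which is constant near $\pm\infty$. A \emph{$\gamma$-polygon} is a solution of finite energy of \eqref{CR} on $S_w$, where the boundary condition on the fibre side is $x(s,0)=\gamma(s)$.

\begin{prop}\label{prop:estimate}
Fix labels $a_0,\dots,a_k$, admissible consistent data, and inputs $p_1,\dots,p_k$. Consider either polygons with output $q$, or $\gamma$-polygons with $\gamma(+\infty)=q$. In the second case let $\gamma$ range over a set of paths whose lengths and derivatives of each positive order are uniformly bounded. If $k\ge1$, there is a constant $C$ such that
\begin{equation}\label{energy}
 E(u)\le C-2H_{a_0a_k}(q),
\end{equation}
and for each $c$ all the maps $u$ with $H_{a_0a_k}(q)\ge c$ lie in one compact subset of $T^*M$. If $k=0$, then $E(u)$, $|y|$ and the distance from $x$ to $q$ are uniformly bounded.
\end{prop}

For ordinary polygons there are only finitely many $q$, so this verifies the hypothesis of (P3).

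\begin{proof}
Write $E=E(u)$. By admissibility it is comparable with $\int|du|^2$.

By consistency we can cut each domain into \emph{pieces} and \emph{necks}, arranged along a rooted tree of bounded size. A neck is a finite or half-infinite strip carrying the Floer datum of a pair $(a_i,a_j)$. The pieces, with their data, range over a compact family. For a $\gamma$-polygon there is one exception, the root piece $P_*$, which contains the whole fibre side. It consists of at most $k$ parts from a compact family, each containing an arc of the fibre side, and of strips with datum $(f_a,J)$. For $k\geq1$, every piece has at least one incoming neck. (In a Floer strip we take a unit square as the only piece.) We use metrics on the domains which are standard on all these strips and vary in a compact family elsewhere.

\emph{Step 1: $|y|$ is bounded.} We have $d|y|\circ J=-\lambda/|y|$. For a tangent vector $v=(\dot x,\dot y)$ at a point with $y\ne0$, and $\hat y=y/|y|$, this gives
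\[
 -d(d|y|\circ J)(v,Jv)=\frac{|v|^2-\langle\hat y,\dot x\rangle^2-\langle\hat y,\dot y\rangle^2}{|y|}\ge0 .
\]
So $|y|$ is a subharmonic function on the domain wherever it is large. It is uniformly bounded on the labelled arcs and at the punctures, by Lemma \ref{lem:ell} (a). For ordinary polygons the maximum principle finishes this step. On the fibre side, where $|y|$ is large, \eqref{CR} gives $\nabla_ty=-\gamma'$. Choose $B>\sup|\gamma'|$. Then $|y|+Bt$ has positive inward derivative at such points and cannot have a maximum there. The maximum principle applied to $|y|+Bt$ gives the bound.

\emph{Step 2: necks.} Consider a neck of type $(a,b)$, and put $D(s)^2=\int_0^1|du|^2dt$. Along the segment $\{s\}\times[0,1]$, the covector $y$ passes from $d(f_a+h_{ab})$ to $df_b$. The Hessians of these two functions are bounded. So parallel transport along the segment gives
\[
 |dH_{ab}(x(s,t))|\le C\,D(s)\qquad\text{for all }t .
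\]
Suppose that $|d\ell|\le\varepsilon|dH_{ab}|$ on $\{\ell\ge c\}$, and let $\ell_c=\max(\ell,c)$. Then
\[
 \Bigl|\frac d{ds}\int_0^1\ell_c(x(s,t))\,dt\Bigr|\le C\varepsilon\,D(s)^2
\]
almost everywhere. Hence the mean $\int_0^1\ell(x(s,t))\,dt$ oscillates along the neck by at most
\begin{equation}\label{neck}
 C\varepsilon E+C_\varepsilon ,
\end{equation}
where $C$ does not depend on $\varepsilon$. By \eqref{PS} we may take $\varepsilon=2$ on every neck. By Lemma \ref{lem:ell} (d), we may take $\varepsilon$ as small as we like on a neck of transversal type.

\emph{Step 3: energy.} Let $\ell_P\ge0$ be the mean of $\ell\circ x$ over a piece $P$, except that $\ell_{P_*}=\ell(q)$. The function $\ell$ is Lipschitz. So, by the Poincar\'e and trace inequalities, the $L^1$-norm of $\ell\circ x-\ell_P$ on the boundary of $P$ is $O(1+\sqrt E)$. The same holds for each compact part of $P_*$, since $\ell\circ x=\ell(q)+O(1)$ on the fibre side.

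For a neck $e$ of type $(a,b)$ write $\kappa_e=\kappa_{ab}$. Let $\kappa_P$ be this number for the outgoing neck of $P$, and put $\kappa_{P_*}=\kappa_{a_0a_k}$. The integral of $d\tau$ over the labelled boundary of $P$ is $\sum_{e\to P}\kappa_e-\kappa_P$, where the sum is over the incoming necks. For $P_*$ it is $\sum_{e\to P_*}\kappa_e$.

For a $\gamma$-polygon, the integral of $\lambda$ over the fibre side is $O(1)$ by Step 1. So \eqref{Stokes} holds with $-H_{a_0a_k}(q)$ replaced by
\[
 -f_{a_0a_k}(q)+O(1)=-H_{a_0a_k}(q)+\kappa_{P_*}\ell_{P_*}+O(1).
\]
For $k=0$ the left hand side already gives $E=O(1)$. For $k\ge1$ we obtain, for both kinds of polygon,
\begin{equation}\label{balance}
 E=-H_{a_0a_k}(q)+\sum_P\ell_P\Bigl(\kappa_P-\sum_{e\to P}\kappa_e\Bigr)+O(1+\sqrt E).
\end{equation}
Put $\kappa'=1-\kappa$. Since $P$ has an incoming neck,
\[
 \kappa_P-\sum_{e\to P}\kappa_e\le\sum_{e\to P}\kappa'_e-\kappa'_P .
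\]
Insert this in \eqref{balance} and collect the terms neck by neck. The term $-\kappa'_P\ell_P$ of the root piece is nonpositive. Apart from it, only necks of transversal type contribute. Such a neck from $P'$ to $P$ contributes $\ell_P-\ell_{P'}$. Such a neck from the input $p_i$ to $P$ contributes $\ell_P-\ell(p_i)$, up to a constant. By \eqref{neck}, the sum in \eqref{balance} is therefore at most $C\varepsilon E+C_\varepsilon+O(1+\sqrt E)$ for every $\varepsilon>0$. For small $\varepsilon$ we get $E\le-H_{a_0a_k}(q)+\frac12E+C$, which is \eqref{energy}.

\emph{Step 4: compactness.} Suppose now that $E$ is bounded. We claim that $|du|$ is bounded. If it is not, rescale the domains around points where $|du|$ blows up, as in the usual bubbling argument. After passing to a subsequence, the corresponding base points either converge in $M$ or tend to infinity. In the second case $(M,g)$, centred at these points, converges smoothly to Euclidean space, since its end is a cone. By admissibility and Lemma \ref{lem:ell} (a), the data have a convergent subsequence once constants are subtracted from the $f_\zeta$.

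We obtain a nonconstant pseudo-holomorphic plane or half-plane of finite energy with $|y|$ bounded. Its boundary, if there is one, lies on a fibre or on the graph of a bounded exact one-form. By Stokes' theorem, its energy in a disc or half-disc about the origin is at most a constant times the length of the image of the bounding circle or semicircle. Since the energy is finite, these lengths tend to zero along a sequence of radii going to infinity. So the limit is constant, which is a contradiction.

For $k\geq1$, start from the input $p_1$ and apply \eqref{neck} with $\varepsilon=2$ along the tree. This bounds all the $\ell_P$, and the means of $\ell\circ x$ across all the necks. Every point of $P_*$ is at bounded distance from the fibre side. The bound on $|du|$ now gives a pointwise bound on $\ell\circ x$. Since $\ell$ is proper, this and Step 1 complete the proof for $k\ge1$. For $k=0$, the bound on $|du|$ bounds the distance from $x$ to $q$.
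\end{proof}

\subsection{Deriving the $A_\infty$-functor $\cG$}\label{ssec:functor}

Fix a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le-1$ and $\chi(s)=1$ for $s\ge1$. For $z=(z_1\ge\dots\ge z_\nu)$ put $z_0=+\infty$, $z_{\nu+1}=-\infty$ and
\[
 \theta^z_i(s)=\chi(s-z_{i+1})-\chi(s-z_i),\qquad 0\le i\le\nu .
\]
These functions are nonnegative and their sum is $1$. For a simplex $\sigma=[v_0,\dots,v_\nu]$ of the triangulation, we use them as barycentric coordinates:
\[
 \gamma_{\sigma,z}(s)=\sigma\bigl(\theta_0^z(s),\dots,\theta^z_\nu(s)\bigr).
\]
This is a form of Adams' family of paths from $v_\nu$ to $v_0$. If $z_i=z_{i+1}$, the path belongs to the family of the face $\partial_i\sigma$. If $z_i-z_{i+1}\to\infty$, it breaks at $v_i$.

To obtain regularity for $k=0$, we choose for each object $a$ a small vector field $X_a$ on $M$ with bounded derivatives, and on $S_w$ we use the path
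\begin{equation}\label{path}
 \gamma(s)=\exp_{\gamma_{\sigma,z}(s)}\Bigl(\sum_{j=0}^k\theta^w_j(s)\,X_{a_j}\Bigr).
\end{equation}
For fixed labels, these paths satisfy the hypothesis of Proposition \ref{prop:estimate} uniformly in $\sigma$, $z$ and $w$. For $k+\nu\ge1$, let $\cM(\sigma;p_1,\dots,p_k)$ be the space of triples $(z,w,u)$ modulo translation, where $z_1>\dots>z_\nu$ and $u$ is a $\gamma$-polygon on $S_w$ with inputs $p_1,\dots,p_k$.

A fibre meets a graph transversally in one point, which we denote by $\be$. We grade the fibres so that $\be$ has degree zero. After the graph is shrunk to the zero section, the model operator of this corner is a sum of $n$ copies of an invertible scalar operator. So the orientation line of $\be$ is canonically trivial. The virtual dimension is
\[
 \dim\cM(\sigma;p_1,\dots,p_k)=\nu+k-1-\sum_i|p_i| .
\]

We can make all these spaces regular. For each sequence of labels there are only countably many simplices and inputs to consider. For $k\ge1$ we perturb $\beta_\zeta$, as in subsection \ref{ssec:category}. For $k=0$ and $\nu\ge1$ we perturb $X_a$. Indeed, $\sum_i\chi(s-z_i)$ is nondecreasing in $s$, and it is an affine function of the barycentric coordinates of $\gamma_{\sigma,z}(s)$. On an interval where its derivative is positive, $\gamma_{\sigma,z}$ is an embedding whose image is not visited at other times. So variations of $X_a$ give arbitrary variations of the boundary condition on this interval, and the argument by unique continuation applies.

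Regard the points $(z_i,0)$ as additional inputs $\epsilon_i$, of degree zero and with trivial orientation lines. The space of pairs $(z,w)$ modulo translation is then the interior of the Stasheff polytope for the inputs
\begin{equation}\label{inputs}
 (\epsilon_\nu,\dots,\epsilon_1,\be,p_1,\dots,p_k).
\end{equation}
We assign signs to rigid solutions by the rule of (P3) for $m_{\nu+1+k}$, and define a cochain of degree $\sum|p_i|+1-k$ by
\[
 \cG_k(p_1,\dots,p_k)(\sigma)=\#\cM(\sigma;p_1,\dots,p_k).
\]
For $k=0$ this is a one-cochain $\cG_0$, which is used only in the next proof.

\begin{lem}\label{lem:functor}
For $k\ge1$, the support of $\cG_k(p_1,\dots,p_k)$ belongs to $\Psi_{H_{a_0a_k}}$. The maps $\cG_k$, $k\ge1$, form an $A_\infty$-functor $\cC(\fF)\to\cC_\Delta(\fF)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:estimate} the counts are finite. The same proposition shows that, for each $c$, only finitely many simplices meeting $\{H_{a_0a_k}\ge c\}$ carry a solution. This is the first assertion.

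Next, $\cG_0$ takes the value $1$ on every edge. To see this, shrink the path to a constant one. By exactness, a strip between a fixed fibre and a graph is constant. So no breaking occurs during the deformation, and at its end there is exactly one solution. This solution is regular and induces the identity of the orientation line.

Now consider a one-dimensional space $\cM(\sigma;p_1,\dots,p_k)$. By compactness, regularity and gluing, its boundary points are of three kinds.
\begin{itemize}
\item[(1)] A polygon or a Floer strip with inputs $p_{j+1},\dots,p_{j+l}$ splits off.
\item[(2)] We have $z_i=z_{i+1}$ for some $0<i<\nu$. The solution belongs to the simplex $\partial_i\sigma$.
\item[(3)] The strip breaks into two. The right part belongs to $[v_0,\dots,v_i]$ and $p_1,\dots,p_j$. The left part belongs to $[v_i,\dots,v_\nu]$ and $p_{j+1},\dots,p_k$.
\end{itemize}
Formula \eqref{path} is compatible with each of these degenerations. They correspond to the terms of \eqref{Ainfty} for the inputs \eqref{inputs}, if we put formally $m_2(\epsilon,\epsilon)=\epsilon$ and let $m_1(\be)$ and all other products of the $\epsilon$'s be zero. In case (2), $z_i-z_{i+1}$ is a collar coordinate of the corresponding face of the Stasheff polytope, and the determinant line extends across this face. The signs in (P3) depend only on the orientations of the faces and on the gluing of determinant lines. They are therefore the signs of \eqref{Ainfty}, which in the three cases are
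\[
 (-1)^{\nu+1+\|p_1\|+\dots+\|p_j\|},\qquad(-1)^{\nu-i-1},\qquad(-1)^{\nu-i}.
\]

Multiply the resulting identity by $(-1)^{\nu+1}$. The terms (1) give the left hand side of \eqref{functor}. Since $\cG_0=1$, the terms (3) with $j=0$ and with $j=k$ give $\cG_k(p_1,\dots,p_k)$ evaluated on $\partial_0\sigma$ and on $(-1)^\nu\partial_\nu\sigma$. Together with the terms (2), they give $\delta\cG_k(p_1,\dots,p_k)$. The other terms (3) give
\[
 -\sum_{0<j<k}(-1)^i\,\cG_j(p_1,\dots,p_j)\cup\cG_{k-j}(p_{j+1},\dots,p_k),
\]
where $i$ is the degree of the first factor. The vanishing of the total is exactly \eqref{functor}.
\end{proof}

\subsection{The linear term of $\cG$}\label{ssec:qis}

Fix $a,b$, and write $H=H_{ab}$ and $M_c=\{H>c\}$. We first study a simpler map, defined by constant paths. The triangularity argument which we use for it is that of Abbondandolo and Schwarz \cite{AS}.

On $S_w$ with $k=1$ and $w_1=0$, put the functions $f_a+h_{ab}$ and $f_b$ on the whole of the two upper arcs. Take a generic admissible $J_\zeta$ which agrees with the Floer datum near the input. Let $\cN(p)$ be the space of pairs $(\xi,u)$, where $\xi\in M$ and $u$ is a solution with input $p$ and $x(s,0)\equiv\xi$. Stokes' theorem gives
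\begin{equation}\label{exact}
 E(u)=H(p)-H(\xi).
\end{equation}
Hence $H(\xi)\le H(p)$, with equality only for the constant solution, which has $\xi=p$. For $\xi$ in a compact set, Steps 1, 2 and 4 of Proposition \ref{prop:estimate} confine the solutions to a compact set. Nonconstant solutions are regular for generic $J_\zeta$.

Let $T^+\subset T_pM$ be the positive eigenspace of the Hessian of $H$. Linearize the problem at the constant solution, allowing $\xi$ to vary by $\dot\xi\in T^+$. The linearized problem has index $\dim T^+-|p|=0$. An element of its kernel is a solution of the same boundary value problem for the quadratic parts of the functions. So by \eqref{exact} its energy is $-\frac12\operatorname{Hess}_pH(\dot\xi,\dot\xi)$, which forces it to vanish. Thus the constant solution is regular, even with $\dot\xi$ restricted to $T^+$.

We use smooth singular simplices all of whose faces are transverse to the finitely many maps $\xi:\cN(p)\to M$. They compute the homology of every open subset of $M$. For such a simplex $\sigma$ of dimension $|p|$, let $\Theta(p)(\sigma)$ be the signed count of $\cN(p)\times_M\sigma$. Solutions can break only at the input. So $\Theta$ is a chain map from $V_{ab}$ to singular cochains, after a change of sign depending only on the degree.

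\begin{lem}\label{lem:Theta}
For $c$ greater than all critical values of $H$, the map $\Theta$ induces an isomorphism $H^*(V_{ab})\to H^*(M,M_c)$.
\end{lem}

\begin{proof}
For a regular value $c$, let $V^c\subset V_{ab}$ be the subcomplex spanned by the critical points with $H(p)<c$. By \eqref{exact}, $\Theta$ maps $V^c$ to $C^*(M,M_c)$. We show that this is a quasi-isomorphism for every regular value $c$. Below all critical values both complexes are acyclic, and between consecutive critical values their cohomology does not change.

Let $c<c'$ be close to a critical value, and on either side of it. By Morse theory, $H_*(M_c,M_{c'})$ has a basis of small discs $D_q$, one for each critical point $q$ on this level. The disc $D_q$ is tangent at $q$ to the positive eigenspace, and $H>H(q)$ on $D_q\setminus\{q\}$. Let $p$ be a critical point on the same level. By \eqref{exact}, no element of $\cN(p)$ lies over $D_q$ if $q\ne p$. Over $D_p$ there is only the constant solution, and it is regular. By compactness, these counts are unchanged when $D_q$ is perturbed slightly to a transverse chain. So $\Theta(p)(D_q)=\pm\delta_{pq}$, and $V^{c'}/V^c\to C^*(M_c,M_{c'})$ is a quasi-isomorphism. The five lemma completes the induction over the critical values.
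\end{proof}

\begin{lem}\label{lem:compare}
For large $c$, the maps $H^*(V_{ab})\to H^*(M,M_c)$ induced by $\cG_1$ and by $\Theta$ agree up to a sign depending only on the degree.
\end{lem}

\begin{proof}
The simplices have bounded diameter and $H$ is Lipschitz. So, for $c$ above the critical values, every class in $H_\nu(M,M_c)$ is represented by a finite simplicial chain $\Gamma$ with $\partial\Gamma$ in $M_c$. Let $\alpha\in V_{ab}$ be a cocycle of degree $\nu$. We have to compare $\cG_1(\alpha)(\Gamma)$ with $\Theta(\alpha)(\Gamma)$. Only the finitely many simplices of $\Gamma$ and their faces occur below. We normalize $w_1=0$.

\emph{Truncating the paths.} Let $\mu_T:\R\to[-T-1,T+1]$ be smooth and nondecreasing, equal to the identity on $[-T,T]$, and locally constant for $|s|\ge T+2$, with derivatives bounded independently of $T$. In \eqref{path}, replace $\gamma_{\sigma,z}$ by $\gamma_{\sigma,z}\circ\mu_T$. For $\sigma$ of dimension $i$, let $z$ range over
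\[
 \{T+2\ge z_1\ge\dots\ge z_i\ge-T-2\}\cong\Delta^i .
\]
On the faces $z_1=T+2$, $z_j=z_{j+1}$ and $z_i=-T-2$, this family restricts to the families of $\partial_0\sigma$, $\partial_j\sigma$ and $\partial_i\sigma$ respectively.

We claim that for large $T$ the truncation does not change the moduli spaces with $i\le|p|$. If all $|z_j|\le T-1$, the path is unchanged, and this covers the finitely many original solutions once $T$ is large. Suppose that there were other solutions for a sequence $T\to\infty$. They have $\max|z_j|\to\infty$. By Proposition \ref{prop:estimate}, a subsequence converges on compact sets to an element of $\cM(\sigma';p')$. Here $\sigma'$ is a proper face of $\sigma$, and $p'$ equals $p$ or is joined to it by Floer strips, so that $|p'|\ge|p|$. This space has negative dimension and is empty, which proves the claim.

Thus, up to a sign depending on $\nu$, the number $\cG_1(\alpha)(\Gamma)$ is a count of solutions over compact families of data. These families are parametrized by the simplices of $\Gamma$ and are compatible with faces.

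\emph{Deforming to constant paths.} We now deform these families to the ones defining $\Theta$. Scale $X_a$ and $X_b$ to zero. Interpolate linearly, in barycentric coordinates, between the truncated path with parameter $z\in\Delta^i$ and the constant path $\sigma(z)$. Interpolate the functions $f_\zeta$ linearly, and join the two families $J_\zeta$ by a path, keeping the Floer datum near the input. All these homotopies are compatible with faces. We make them regular by small perturbations, by induction on the dimension of the simplex. The first end is kept fixed, and at the second end only the simplices $\sigma$ are perturbed.

During the deformation, the value $\tau_+$ of $\tau$ at $s=+\infty$ need not be zero. This does not affect Proposition \ref{prop:estimate}. Indeed, the corner at $s=+\infty$ adds $-\tau_+\ell(q)+O(1)$ to the energy, while $\int d\tau$ decreases by $\tau_+$, and the two changes cancel in \eqref{balance}. The lengths and derivatives of all the paths are bounded independently of $T$ and $\Gamma$. So \eqref{energy} holds with a constant independent of both. Since $E\ge0$, for large $c$ there is no solution over any simplex contained in $M_c$ at any stage of the deformation.

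Counting rigid solutions over the products $\Delta^i\times[0,1]$ defines a chain homotopy $Q$. The one-dimensional spaces give
\[
 \cG_1(\alpha)(\Gamma)\pm\Theta(\alpha)(\Gamma)=\pm Q(m_1\alpha)(\Gamma)\pm Q(\alpha)(\partial\Gamma),
\]
with signs depending only on $\nu$. The first term on the right vanishes because $\alpha$ is a cocycle. The second vanishes because $\partial\Gamma$ lies in $M_c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:functor}, $\cG$ is an $A_\infty$-functor and $\cG_1$ factors as
\[
 V_{ab}\longrightarrow C_{\Psi_H}\longrightarrow C_{\Psi_{f_{ab}}} .
\]
By Lemmas \ref{lem:Theta} and \ref{lem:compare}, the composite $V_{ab}\to C_{\Psi_H}\to C_{\Phi_H}$ is a quasi-isomorphism. Lemma \ref{lem:supports} now shows that both displayed arrows are quasi-isomorphisms. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

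\section{Concluding remarks}\label{sec:conclude}

By Theorem \ref{thm:main} (iii), the homotopy type of $\cC(\fF)$ does not depend on the metric, on $R$, or on the perturbations. In the basis $p$ all the structure constants are integers, so $\cC_{DR}(\fF)$ has a model over $\Z$ whose spaces of morphisms have finite rank. If $M$ is connected and noncompact, then $H^*(V_{aa})=H_c^*(M)$ is zero in degree zero. For $M=\R^n$ it is nonzero in degree $n$, so the absence of units is forced by $\cC_{DR}(\fF)$ itself.

Two questions are not settled here. First, Kajiura gives closed formulas for the non-transversal products of lines. Ours are finite counts which depend on generic choices, and we have no closed formulas for them. Second, for polynomials of higher degree in several variables, our complex structure is standard only over an arbitrarily large ball in the base. We do not know under what conditions the polygons for the everywhere standard structure on $\R^{2n}$ stay in a compact set.

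\end{document}
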